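\documentclass[11pt]{article}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\w{\omega}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Tangential interpolation by Laplace transforms of vector-valued $L^p$ functions, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, Partington and Pott characterized weighted tangential interpolation in Hardy spaces by a scalar Carleson condition, and asked for an exact criterion for Laplace transforms of $L^p$ functions. We give such a criterion for arbitrary nodes and data in $\ell^s$, $s<\min(p,p')$, in terms of the constants of the one-point problems. For $p\ne2$ this range is optimal: for every other $s$, the nodes and these constants do not determine solvability. For nodes in a sector the criterion holds whenever $s\le\min(p,2)$. For scalar data on the positive axis we find the interpolation constant explicitly, up to a factor depending only on $p$, for all $s$. Exact conditions for controllability by $L^p$ inputs follow.
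\end{abstract}

{\bf 2020 Subject Classification.} 30E05, 42B20, 44A10, 47A57, 93B05.

\section{Introduction and Notation}

Let $z_k=x_k+iy_k$ be distinct points of the right half-plane $\CC_+$, let $G_k$ be non-zero $N\times N$ matrices, and let $a_k$ lie in the range of $G_k$. We study the least norm of a function $u\in L^p(\RR_+,\CC^N)$ whose Laplace transform satisfies
\begin{equation}\label{eq:problem}
G_k\hat u(z_k)=a_k\qquad\mbox{for all }k.
\end{equation}
The \emph{interpolation constant} $m_{p,s}$ is the supremum of this least norm over the data $(a_k)$ in the unit ball of $\ell^s$. The \emph{one-point constant} $d_k$ is the same supremum, taken over data that vanish at every node other than $z_k$.

The corresponding problem in Hardy spaces was solved by Jacob, Partington and Pott \cite{jpp07,jpp}, who built on the scalar theorems of Shapiro and Shields \cite{ss} and McPhail \cite{mcphail}. Suppose that $\|u\|_p$ is replaced by $\|\hat u\|_{H^{p'}}$, also in the definition of $d_k$. Then \cite[Thm.~2.9]{jpp} can be restated as follows: for $s>1$, all data in $\ell^s$ can be interpolated if and only if
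\begin{equation}\label{eq:mu}
\mu=\sum_k x_k^{s'/p}\,d_k^{s'}\,\delta_{z_k}
\end{equation}
is an $s'/p$-Carleson measure. This settles (\ref{eq:problem}) for $p=2$. For other $p$, the Hausdorff--Young inequality yields only a necessary condition ($p<2$) or only a sufficient one ($p>2$). An exact condition is asked for in \cite[Sec.~4]{jpp}.

The closest results for $p\neq2$ concern power series with coefficients in $\ell^p$. Vinogradov \cite{vin} showed that, in a Stolz angle and for the natural weights, the interpolating sequences are the uniformly separated ones (see \cite[Sec.~3]{cf}). Cheng and Felder \cite{cf} describe interpolation on general sequences by inequalities for all linear combinations of the kernels. For Sobolev and Paley--Wiener spaces see \cite{jpp14,gaunard}, and for the opposite problem of embedding see \cite{rydhe}.

We determine exactly how far the theorem of \cite{jpp} extends to (\ref{eq:problem}).
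\begin{enumerate}
\item If $s<\min(p,p')$, the Carleson condition on (\ref{eq:mu}), with $d_k$ now computed in $L^p$, is necessary and sufficient. Nothing is assumed about the nodes, not even the Blaschke condition. For nodes in a sector, the same box condition is exact for $s\le\min(p,2)$ (Theorem \ref{thm:main}).
\item If $p\ne2$ and $s\ge\min(p,p')$, then no condition at all on (\ref{eq:mu}) is necessary and sufficient, even for $N=2$ (Theorem \ref{thm:sharp}).
\item For $N=1$ and positive nodes, we compute $d_k$ and $m_{p,s}$ for all $p$ and $s$. The one-point constants differ from those of $H^{p'}$ by an explicit factor, which may be arbitrarily large or small (Theorem \ref{thm:real}).
\end{enumerate}
These results are proved in Section \ref{sec:2} and applied to diagonal semigroup systems in Section \ref{sec:3}.

\medskip
Throughout, $1<p<\infty$ and $1\le s<\infty$, and primes denote conjugate exponents. We regard $L^p(\RR_+)$ as a subspace of $L^p(\RR)$ and write
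\[
\hat u(z)=\int_\RR e^{-zt}u(t)\,dt,\qquad
\cF^{-1}f(t)=\frac1{2\pi}\int_\RR e^{i\w t}f(\w)\,d\w .
\]
Under $\cF^{-1}$, a function of $z$ is evaluated at $z=i\w$. Let $m(a)\in[0,\infty]$ be the least norm of a solution of (\ref{eq:problem}). By weak compactness, $m(a)$ is the increasing limit of the corresponding quantities for the first $n$ nodes. The same is therefore true of $m_{p,s}$ and $d_k$. By uniform boundedness, (\ref{eq:problem}) is solvable for all data in $\ell^s$ if and only if $m_{p,s}<\infty$.

For an interval $I$ let $C_I=\{x+iy:0<x<|I|,\ y\in I\}$. The \emph{Whitney squares}
\[
Q=[2^j,2^{j+1})+i[l2^j,(l+1)2^j)\qquad(j,l\in\ZZ)
\]
partition $\CC_+$. We put $x_Q=2^j$, $y_Q=l2^j$ and
\[
D_Q=\big\|(d_k)_{z_k\in Q}\big\|_{\ell^{s'}} .
\]

\section{Interpolation}\label{sec:2}

\subsection{Embedding theorems}

The following results of Carleson and Duren \cite{duren} and of Rydhe \cite[Thm.~1.1]{rydhe} are needed only for the counterexamples.

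\begin{theorem}\label{thm:embed}
Let $\mu$ be a positive Borel measure on $\CC_+$.
\begin{enumerate}
\item[(i)] If $1<q\le r<\infty$ and $\mu(C_I)\lesssim|I|^{r/q}$ for all $I$, then $H^q(\CC_+)$ embeds boundedly in $L^r(\mu)$.
\item[(ii)] If $2<q<\infty$ and $\mu(C_I)\lesssim|I|^{q-1}$ for all $I$, then the Laplace transform is bounded from $L^q(\RR_+)$ to $L^q(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
When written in terms of one-point constants, the Hardy space criterion of \cite{jpp} allows matrix weights with no Muckenhoupt condition. Suppose that $\log\|W^{\pm1}\|$ are Poisson integrable on $i\RR$, and let $H^q_W$ consist of the Smirnov class functions $f$ with $W^{1/q}f\in L^q$. By the Wiener--Masani theorem \cite{wm}, $W^{2/q}=F^*F$ with $F^{\pm1}$ in the Smirnov class. The map $f\mapsto Ff$ is an isometry onto $H^q$. It replaces $G_k$ by $G_kF(z_k)^{-1}$ and preserves both the interpolation constant and the one-point constants. No such factorization is available for (\ref{eq:problem}), and the next two lemmas take its place.
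\end{remark}

\subsection{Nodes in one Whitney square}

Modulo solutions of the homogeneous problem, the one-point solutions at neighbouring nodes lie close to a single space of dimension at most $N$. This gives the lower bound.

\begin{lemma}\label{lem:local}
For all $p$, $s$ and $Q$ we have $D_Q\le CN^3m_{p,s}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that there are finitely many nodes. Let $\eps=1/(2N+2)$. The square $Q$ is covered by $O(N^2)$ discs $|z-\lambda|\le\eps\re\lambda$ whose centres are not nodes. Fix one of them, and let $K$ index the nodes in it. It suffices to show that $\|(d_k)_{k\in K}\|_{s'}\le2Nm_{p,s}$.

Let $Y\subset L^p(\RR_+,\CC^N)$ be the space of solutions with zero data, and let $X=L^p(\RR,\CC^N)/Y$. Any solution with data $a$ has norm $m(a)$ in $X$. Write $v_+=v1_{\RR_+}$. Let $V$ be the space of those $v\in L^p(\RR,\CC^N)$ for which there is $\xi\in\CC^N$ with
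\[
v(t)=e^{\lambda t}\xi\quad(t<0),\qquad G_j\widehat{v_+}(z_j)=\frac{G_j\xi}{z_j-\lambda}\quad\mbox{for all }j.
\]
The map $v\mapsto\xi$ has kernel $Y$, so $\dim V/Y\le N$.

For $k\in K$ choose a solution $u_k$ whose data are a unit vector at $z_k$ and zero elsewhere, such that $\|u_k\|_p=\|u_k\|_X=d_k$. The operator
\[
\cR u(t)=-\int_t^\infty e^{\lambda(t-\sigma)}u(\sigma)\,d\sigma
\]
has norm at most $1/\re\lambda$ on $L^p(\RR,\CC^N)$. If $u=u_+$, then $\cR u(t)=-e^{\lambda t}\hat u(\lambda)$ for $t<0$, and $(\cR u)_+$ has Laplace transform $(\hat u(z)-\hat u(\lambda))/(z-\lambda)$. Put $v_k=u_k+(\lambda-z_k)\cR u_k$ and $\xi_k=(z_k-\lambda)\hat u_k(\lambda)$. Then $v_k(t)=e^{\lambda t}\xi_k$ for $t<0$, and
\[
\widehat{(v_k)_+}(z)=\frac{(z-z_k)\hat u_k(z)+\xi_k}{z-\lambda}.
\]
Hence $v_k\in V$. Also $\|v_k-u_k\|_p\le\eps d_k$.

By Auerbach's lemma and the Hahn--Banach theorem, there are functionals $\phi_1,\dots,\phi_N$ on $X$, of norm at most $1$, such that $\|v\|_X\le\sum_l|\phi_l(v)|$ for $v\in V$. Therefore
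\[
\sum_{l=1}^N|\phi_l(u_k)|\ge(1-\eps-N\eps)d_k=d_k/2\qquad(k\in K).
\]
On the other hand, $|\sum_kc_k\phi_l(u_k)|\le m_{p,s}\|c\|_s$ for all scalars $c_k$. Thus $\|(\phi_l(u_k))_{k\in K}\|_{s'}\le m_{p,s}$, and we sum over $l$.
\end{proof}

\subsection{Multipliers adapted to a family of squares}

The next lemma is a substitute for the interpolating functions of P.~Beurling and Jones \cite{jones}. Our functions must be transforms of integrable kernels, and we accept a logarithmic loss in return.

\begin{lemma}\label{lem:mult}
Let $\cE$ be a set of $n$ Whitney squares, and let $r=\min(p,p')$. There are $\kappa_Q\in L^1(\RR_+)$, $Q\in\cE$, such that $|\hat\kappa_Q|\ge2^{-9}$ on $Q$ and
\begin{equation}\label{eq:mult}
\Big\|\sum_{Q\in\cE}\kappa_Q*g_Q\Big\|_p\le C\sqrt{\log(1+n)}\,\Big(\sum_{Q\in\cE}\|g_Q\|_p^r\Big)^{1/r}
\end{equation}
for all $g_Q\in L^p(\RR,\CC^N)$, where $C$ is an absolute constant.
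\end{lemma}

\begin{proof}
For $x>0$ and $y\in\RR$ let $S(x,y)=\sum_{R\in\cE}x/(x+|y-y_R|)$. Define
\[
F_Q(z)=\Big(\frac{x_Q}{z-iy_Q+x_Q}\Big)^4\cdot\frac1{S(x_Q,y_Q)}\sum_{R\in\cE}\frac{x_Q}{x_Q+|y_Q-y_R|}\,\frac{z-iy_R}{z-iy_R+x_Q}.
\]
The first factor is the transform of a function of norm $1$ in $L^1(\RR_+)$, and its modulus on $Q$ is at least $4^{-4}$. The second is a convex combination of the functions $1-x_Q/(z-iy_R+x_Q)$. These are transforms of measures of norm $2$ on $[0,\infty)$, and their real parts on $Q$ are at least $1/2$. So $F_Q=\hat\kappa_Q$ with $\|\kappa_Q\|_1\le2$, and $|F_Q|\ge2^{-9}$ on $Q$.

Fix $\w\in\RR$ and put $\rho_Q=1+|\w-y_Q|/x_Q$. The ratio of $x_Q+|y_Q-y_R|$ to $x_Q+|\w-y_R|$ lies between $1/\rho_Q$ and $\rho_Q$. Since $S(x_Q,y_Q)\ge1$, it follows that $S(x_Q,y_Q)\ge(1+S(x_Q,\w))/(2\rho_Q)$. Consequently $|F_Q(i\w)|\lesssim\rho_Q^{-2}h(x_Q)$, where
\[
h(x)=\frac1{1+S(x,\w)}\sum_{R\in\cE}\frac{x|\w-y_R|}{(x+|\w-y_R|)^2}
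=x\frac{\partial}{\partial x}\log\big(1+S(x,\w)\big).
\]
The sum of $\rho_Q^{-2}$ over the squares of a given size is bounded, and $h$ varies by at most a factor $4$ on each interval $[x,2x]$. As $0\le S\le n$, we obtain
\[
\sum_{Q\in\cE}|F_Q(i\w)|^2\le2\sum_{Q\in\cE}|F_Q(i\w)|\lesssim\int_0^\infty h(x)\frac{dx}x\le\log(1+n).
\]
By Plancherel's theorem, the map $(g_Q)\mapsto\sum\kappa_Q*g_Q$ has norm $O(\sqrt{\log(1+n)})$ from $\ell^2(L^2)$ to $L^2$. It has norm at most $2$ from $\ell^1(L^1)$ to $L^1$ and from $\ell^1(L^\infty)$ to $L^\infty$. Complex interpolation gives (\ref{eq:mult}).
\end{proof}

\subsection{The interpolation theorem}

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $1\le s<\min(p,p')$, the nodes being arbitrary, or
\item[(b)] $1\le s\le\min(p,2)$ and $|\arg z_k|\le\theta<\pi/2$ for all $k$.
\end{enumerate}
Then
\[
cN^{-3}\sup_QD_Q\le m_{p,s}\le C\sup_QD_Q ,
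\]
where $c>0$ is absolute and $C$ depends only on $p$, $s$ and, in case (b), $\theta$. In particular, for $s>1$, problem (\ref{eq:problem}) is solvable for all data in $\ell^s$ if and only if
\begin{equation}\label{eq:box}
\sum_{z_k\in C_I}x_k^{s'/p}d_k^{s'}\lesssim|I|^{s'/p}\qquad\mbox{for all intervals }I.
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lem:local}. For the upper bound we may assume that there are finitely many nodes. Let $D=\sup_QD_Q$ and $\|a\|_s\le1$. Choose a solution $u_k$ with data $a_k$ at $z_k$ and zero elsewhere, such that $\|u_k\|_p\le d_k|a_k|$.

(a) Put $t_Q=\sum_{z_k\in Q}d_k|a_k|$. By H\"older's inequality $\|(t_Q)\|_s\le D$. List the squares containing nodes in decreasing order of $t_Q$, and let $\cE_l$, $l\ge0$, consist of those in positions $2^l,\dots,2^{l+1}-1$. Then $t_Q\le2^{-l/s}D$ for $Q\in\cE_l$. Apply Lemma \ref{lem:mult} to each $\cE_l$, and set
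\[
g_Q=\sum_{z_k\in Q}\frac{u_k}{\hat\kappa_Q(z_k)},\qquad u=\sum_l\sum_{Q\in\cE_l}\kappa_Q*g_Q .
\]
Then $u$ solves (\ref{eq:problem}), and $\|g_Q\|_p\le2^9t_Q$. Since $s<r=\min(p,p')$,
\[
\|u\|_p\lesssim D\sum_{l\ge0}\sqrt{l+1}\;2^{l(1/r-1/s)}\lesssim D.
\]

(b) Define $\kappa_j\in L^1(\RR_+)$ by $\hat\kappa_j(z)=2^jz/(2^j+z)^2$. Let $K_j=\{k:2^j\le|z_k|<2^{j+1}\}$ and $g_j=\sum_{k\in K_j}u_k/\hat\kappa_j(z_k)$. We have $|\hat\kappa_j(z_k)|\ge1/9$ for $k\in K_j$, and these nodes lie in $O_\theta(1)$ Whitney squares. Hence $\sum_j\|g_j\|_p^s\lesssim D^s$. The sums $\sum_j\pm\hat\kappa_j(i\w)$ satisfy Mikhlin's condition uniformly in the signs. By the resulting Littlewood--Paley inequality, which extends to Hilbert space valued functions, the solution $u=\sum_j\kappa_j*g_j$ satisfies
\[
\|u\|_p\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p\le\Big(\sum_j\|g_j\|_p^s\Big)^{1/s}\lesssim D.
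\]

Finally, each $Q$ lies in some $C_I$ with $|I|=2x_Q$, so (\ref{eq:box}) implies $D<\infty$. Conversely, a square of side $2^j\le|I|$ contributes $O(D^{s'}2^{js'/p})$ to the sum in (\ref{eq:box}). The number of such squares that contain nodes of $C_I$ is $O(|I|2^{-j})$ in case (a), where $s'/p>1$, and is $O_\theta(1)$ in case (b). Summing over $j$ gives (\ref{eq:box}).
\end{proof}

\subsection{Explicit estimates for positive nodes}

Now let $N=1$, so that the $G_k$ are non-zero numbers, and let $z_k=x_k>0$. Put
\[
\beta_k=\prod_{j\ne k}\frac{|x_j-x_k|}{x_j+x_k},\qquad
\Delta(x)=1+\sum_j\frac{x_jx^3}{(x_j+x)^4},\qquad
\nu_p(x)=x^{1/p'}\Delta(x)^{1/p-1/2}.
\]

\begin{theorem}\label{thm:real}
Let $1<p<\infty$, $1\le s<\infty$ and $1/\sigma=\max(1/p-1/s,0)$. If $\sum_kx_k/(1+x_k^2)<\infty$, then
\[
d_k\approx\frac{x_k^{1/p'}}{|G_k|\beta_k}\,\Delta(x_k)^{1/p-1/2},\qquad
m_{p,s}\approx\Big\|\Big(\big\|(d_k)_{2^j\le x_k<2^{j+1}}\big\|_{\ell^{s'}}\Big)_{j\in\ZZ}\Big\|_{\ell^\sigma},
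\]
with constants depending only on $p$. Otherwise $d_k=\infty$ for every $k$.
\end{theorem}

In $H^{p'}$ the one-point constants are given by the same formula without the power of $\Delta$. This factor comes from the curvature of the argument of the Blaschke product. Our use of van der Corput's lemma together with duality is modelled on the treatment of powers of a single Blaschke factor by Szehr and Zarouf \cite{sz}. Here the estimates have to be uniform in the zeros and summed over all scales. For the facts about oscillatory integrals used below, see \cite[Ch.~VIII]{stein}.

Each term in the sum defining $\Delta$ changes by at most a factor $8$ on an interval $[x,2x]$. We therefore have
\begin{equation}\label{eq:nu}
\nu_p(2^l)\le2^{3|l-j|}\nu_p(2^j),\qquad \nu_p(x)\nu_{p'}(x)=x .
\end{equation}
For $f$ smooth on $\RR\setminus\{0\}$, write
\[
[f]_j=\max_{0\le l\le2}\ \sup_{2^{j-1}\le|\w|\le2^{j+1}}|\w^lf^{(l)}(\w)|.
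\]

\begin{lemma}\label{lem:osc}
Let $\Theta(z)=\prod_{k=1}^n(z-x_k)/(z+x_k)$, where the $x_k>0$ need not be distinct. If $\sum_j2^j[f]_j<\infty$, then
\[
\|\cF^{-1}(\Theta^{\pm1}f)\|_p\le C_p\big\|(\nu_p(2^j)[f]_j)_j\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
By complex conjugation it suffices to treat $\Theta$. We have $\Theta(i\w)=\pm e^{-i\varphi(\w)}$, where
\[
\tau(\w):=\varphi'(\w)=\sum_k\frac{2x_k}{x_k^2+\w^2},\qquad
\tau'(\w)=-\sum_k\frac{4x_k\w}{(x_k^2+\w^2)^2}.
\]
Thus $\tau$ is even and decreases on $\RR_+$. Comparing term by term, we find
\begin{equation}\label{eq:tau}
\w^2|\tau'(\w)|\approx\Delta(|\w|)-1,\qquad|\w\tau''(\w)|\le3|\tau'(\w)|.
\end{equation}
Put $\Delta_j=\Delta(2^j)$, $L_j=2^{-j}\Delta_j$ and $\tau_j=\tau(2^j)$. A smooth dyadic partition of unity gives $f=\sum f_j$, with $f_j$ supported in $2^{j-1}\le|\w|\le2^{j+1}$ and $[f_j]_j\lesssim[f]_j$. Let $v_j=\cF^{-1}(\Theta f_j)$.

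We have $|v_j|\lesssim[f]_j2^j\Delta_j^{-1/2}$. This is trivial if $\Delta_j<2$, and otherwise it follows from (\ref{eq:tau}) and van der Corput's second derivative test. Next suppose that $T=|t-\tau_j|$ exceeds a large absolute multiple of $L_j$. On the support of $f_j$ we then have $|t-\tau|\ge T/2$, $|\tau'|\lesssim2^{-j}T$ and $|\tau''|\lesssim2^{-2j}T$. Two integrations by parts give $|v_j(t)|\lesssim[f]_j2^j(2^jT)^{-2}$. Altogether, with $c_j=\nu_p(2^j)[f]_j$,
\begin{equation}\label{eq:packet}
|v_j(t)|\lesssim c_jL_j^{-1/p}\big(1+|t-\tau_j|/L_j\big)^{-2}.
\end{equation}

If $\Delta_j\ge2$, let $E_j=(\tau_{j+1},\tau_j)$. These intervals are disjoint, and $|E_j|\approx L_j$ by (\ref{eq:tau}). If $\Delta_j<2$, let $E_j=I_j\setminus\bigcup_{l\ge j+2}I_l$, where $I_l=(\tau_l,\tau_l+2^{-l})$. Then $|E_j|\ge2^{-j-1}\approx L_j$, and no point lies in more than two of these sets. In both cases $E_j$ is contained in an interval of length $O(L_j)$ centred at $\tau_j$.

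Let $h\in L^{p'}(\RR)$, with Hardy--Littlewood maximal function $h^*$. By (\ref{eq:packet}),
\[
\sum_j\int|v_jh|\lesssim\sum_jc_jL_j^{1/p'}\inf_{E_j}h^*
\lesssim\|c\|_p\Big(\sum_j\int_{E_j}(h^*)^{p'}\Big)^{1/p'}\lesssim\|c\|_p\|h\|_{p'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose first that there are finitely many nodes, with Blaschke product $\Theta$. Let $K_j=\{k:2^j\le x_k<2^{j+1}\}$ and $\psi(z)=(4z/(1+z)^2)^4$. Given data $a$, put
\[
c_k=\frac{a_k}{G_kx_k\Theta'(x_k)},\qquad\mbox{so that}\quad|c_k|=\frac{2|a_k|}{|G_k|\beta_k},
\]
and let $t_j=\sum_{k\in K_j}|c_k|$. Define
\[
f(z)=\sum_kc_k\frac{\psi(z/x_k)}{z/x_k-1}.
\]
The rational function $\Theta f$ lies in $H^2(\CC_+)$ and takes the value $a_k/G_k$ at $x_k$. On the imaginary axis, $[f]_l\lesssim\sum_j2^{-4|l-j|}t_j$. Lemma \ref{lem:osc}, (\ref{eq:nu}) and Young's inequality give
\begin{equation}\label{eq:upper}
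m(a)\lesssim\|(\nu_p(2^j)t_j)_j\|_p .
\end{equation}

We now reverse (\ref{eq:upper}) when the arguments of the $a_k$ are such that all $c_k\ge0$. Let $(\gamma_j)$ be a finitely supported non-negative sequence, $F(z)=\sum_j\gamma_j\psi(2^{-j}z)$ and $h=\cF^{-1}(F/\Theta)$. As above, $\|h\|_{p'}\lesssim\|(\nu_{p'}(2^j)\gamma_j)_j\|_{p'}$. By the residue theorem,
\[
h(-t)=-\sum_k\frac{F(x_k)}{\Theta'(x_k)}e^{-x_kt}\qquad(t>0).
\]
Since $\psi>0$ on $\RR_+$, we have $F(x_k)\gtrsim\gamma_j$ for $k\in K_j$. So every solution $u$ satisfies
\[
\sum_j2^j\gamma_jt_j\lesssim\sum_kc_kx_kF(x_k)=\Big|\int_0^\infty u(t)h(-t)\,dt\Big|
\lesssim\|u\|_p\,\|(\nu_{p'}(2^j)\gamma_j)_j\|_{p'} .
\]
By (\ref{eq:nu}) and duality, this is the reverse of (\ref{eq:upper}).

Data supported at one node now give the formula for $d_k$. It follows that
\[
m_{p,s}\approx\sup_{\|a\|_s\le1}\Big\|\Big(\sum_{k\in K_j}d_k|a_k|\Big)_j\Big\|_p ,
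\]
and by H\"older's inequality and its converse this supremum is the stated mixed norm.

For infinitely many nodes, apply this to the first $n$ and let $n\to\infty$, using monotone convergence in the second formula. Finally, let $S_n=\sum_{j\le n,\,j\ne k}\min(x_j/x_k,x_k/x_j)$. For the first $n$ nodes we have $1/\beta_k\ge e^{2S_n}$ and $1\le\Delta(x_k)\le2+S_n$. If the Blaschke sum diverges, then $S_n\to\infty$, and so $d_k=\infty$.
\end{proof}

\subsection{Optimality of the range}

\begin{theorem}\label{thm:sharp}
Let $p\ne2$ and $s\ge\min(p,p')$. There exist a sequence of nodes $(z_k)$ and two sequences $(G_k)$, $(G_k')$ of $2\times2$ matrices of rank one with the following properties. The two problems have the same finite one-point constants $d_k$, but $m_{p,s}<\infty$ for the first and $m_{p,s}=\infty$ for the second.
\end{theorem}

The idea is that auxiliary nodes can impose either of two different norms on the data. For $\Lambda=\{z_1,\dots,z_n\}\subset\CC_+$ and $c\in\CC^n$, put $R_c(z)=\sum_kc_k/(z-z_k)$ and
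\[
\|c\|_{(0)}=\Big\|\sum_kc_ke^{-z_kt}\Big\|_{L^p(\RR_+)},\qquad\|c\|_{(1)}=\|R_c\|_{L^p(i\RR)} .
\]
By the M.~Riesz theorem,
\begin{equation}\label{eq:riesz}
\|c\|_{(1)}\approx\sup\Big\{\Big|\sum_kc_kF(z_k)\Big|:F\mbox{ rational},\ \|F\|_{H^{p'}}\le1\Big\}.
\end{equation}

\begin{lemma}\label{lem:realize}
For each $\iota\in\{0,1\}$ there are a finite set $\Gamma_\iota\subset\CC_+\setminus\Lambda$ and numbers $w_k\ne0$ such that
\[
\inf\big\{\|u\|_p:u\in L^p(\RR_+),\ \hat u(z_k)=w_kc_k\ (1\le k\le n),\ \hat u|_{\Gamma_\iota}=0\big\}\approx\|c\|_{(\iota)}
\]
for all $c\in\CC^n$, with constants depending only on $p$. The sets $\Gamma_0$ and $\Gamma_1$ may be taken disjoint.
\end{lemma}

\begin{proof}
It is enough to find countable sets $\Gamma_\iota\subset\CC_+\setminus\Lambda$ with multiplicities. Indeed, the norms defined by finite subsets increase to the norm defined by the whole set, and by Dini's theorem they do so uniformly on the unit sphere of $\CC^n$. For a finite set with multiplicities, write the vanishing conditions as divided differences. Together with the evaluations on $\Lambda$, these are linearly independent functionals which depend continuously on the points. The norm therefore also depends continuously on the points, and a small perturbation makes them all distinct.

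\smallskip
\emph{The case $\iota=0$.} Fix rational functions $P_k$, vanishing at infinity and with no pole except $-1$, such that $P_k(z_j)=\delta_{jk}$ and $P_k'(z_j)=0$. For large $T$ we have $\sum_ke^{-Tz_k}P_k=\hat\rho$, where $\rho\in L^1(\RR_+)$ and $\|\rho\|_1\le1/4$. Let
\[
\eta=\delta_T-\rho,\qquad E(z)=\hat\eta(z)=e^{-Tz}-\hat\rho(z).
\]
Then $E(z_k)=0$ and $w_k:=E'(z_k)=-Te^{-Tz_k}\ne0$. Let $\Gamma_0$ consist of the other zeros of $E$ in $\CC_+$, with their multiplicities.

Let $e^{\eps T}=2$, so that $|E|\ge1/4$ for $0\le\re z\le\eps$. The measure $\eta$ has the convolution inverse $\kappa=\sum_{l\ge0}\delta_{-(l+1)T}*\rho^{*l}$. We have $\|\kappa\|\le4/3$, and $e^{-\eps t}\kappa$ is also a finite measure. In the half-plane $\re z>\eps$, the bounded function $E$ has no singular inner factor, because it is analytic across the boundary and does not decay exponentially along the real axis. So it is a Blaschke product times an outer function with bounded inverse.

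Put $v(t)=-1_{\{t<0\}}\sum_kc_ke^{z_kt}$ and $u_0=\eta*v$. Then $\|v\|_p=\|c\|_{(0)}$. For $t<0$ we have $u_0(t)=-\sum_kc_kE(z_k)e^{z_kt}=0$. Moreover $\hat u_0=ER_c$. Thus $u_0$ is a solution, of norm at most $\frac54\|c\|_{(0)}$.

Let $u$ be any solution, and let $g=\kappa*(u-u_0)$. Then $e^{-\eps t}g\in L^1(\RR)$, and on the line $\re z=\eps$ we have $\hat g=(\hat u-\hat u_0)/E$. This quotient is bounded and analytic for $\re z>\eps$, so $g(t)=0$ for $t<0$. Hence $\kappa*u=v$ on the negative axis, and $\|c\|_{(0)}\le\frac43\|u\|_p$.

\smallskip
\emph{The case $\iota=1$.} Fix $\lambda>0$ outside $\Lambda$, and let $b(z)=(z-\lambda)/(z+\lambda)$ and $\tau(\w)=2\lambda/(\lambda^2+\w^2)$. We claim that, if $1<q<\infty$ and $[f]_j=O(2^{-4|j|})$, then
\begin{equation}\label{eq:phase}
\limsup_{M\to\infty}M^{1/2-1/q}\|\cF^{-1}(b^{\pm M}f)\|_q\le C\big\||\tau'|^{1/q-1/2}f\big\|_q ,
\end{equation}
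with $C$ absolute. It suffices to treat $b^M$. Suppose first that $f$ is supported in the interior of a compact interval $I$ not containing $0$. The stationary phase formula gives
\[
|\cF^{-1}(b^Mf)(M\tau(\w))|=(2\pi M|\tau'(\w)|)^{-1/2}|f(\w)|+O(M^{-1})
\]
uniformly for $\w\in I$. For $t\notin M\tau(I)$, integration by parts gives the bound $O((M+|t|)^{-2})$. The substitution $t=M\tau(\w)$ now proves (\ref{eq:phase}). A general $f$ is the sum of two such functions, each dominated by $|f|$, and a remainder supported outside $2^{-J}<|\w|<2^J$. For $\Theta=b^M$ we have $2^{-3|j|}\lesssim\Delta(2^j)/M\lesssim1$, and hence $M^{1/2-1/q}\nu_q(2^j)\lesssim2^{3|j|}$, with constants independent of $M$ and $j$. By Lemma \ref{lem:osc} the remainder contributes $O(2^{-J})$ uniformly in $M$. Letting $J\to\infty$ proves the claim.

Let $\Theta_\Lambda$ be the Blaschke product of $\Lambda$, and put
\[
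g(z)=\Big(\frac{4\lambda z}{(z+\lambda)^4}\Big)^{1/2-1/p},\qquad
\chi(z)=\Big(\frac z{(z+\delta)(1+\delta z)}\Big)^6,
\]
using an analytic branch on $\CC_+$. On the imaginary axis we have $|g|=|\tau'|^{1/2-1/p}$, $|\chi|\le1$ and $[\chi g^{\pm1}]_j=O(2^{-4|j|})$. Fix $\delta>0$ so small that $\|(\chi(z_k)^2c_k)_k\|_{(1)}\ge\frac12\|c\|_{(1)}$ for all $c$. Let $\Gamma_1$ be the point $\lambda$ with multiplicity $M$, let
\[
w_k=M^{1/2-1/p}\,(b^M\Theta_\Lambda'g\chi)(z_k),
\]
and denote the infimum in the lemma by $n_M(c)$.

The $H^2$ function $M^{1/2-1/p}b^M\Theta_\Lambda g\chi R_c$ satisfies the interpolation conditions. So (\ref{eq:phase}) gives $\limsup n_M(c)\lesssim\|c\|_{(1)}$. For the converse, take $F$ as in (\ref{eq:riesz}) and let
\[
h_M=M^{1/2-1/p'}\cF^{-1}\Big(\frac{\chi F}{b^M\Theta_\Lambda g}\Big).
\]
Then $\limsup\|h_M\|_{p'}\lesssim1$ by (\ref{eq:phase}). Let $u$ be any solution, and compute $h_M(-t)$ for $t>0$ by residues. Since $\hat u$ vanishes to order $M$ at $\lambda$, we obtain
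\[
\int_0^\infty u(t)h_M(-t)\,dt=-\sum_k\chi(z_k)^2c_kF(z_k).
\]
By (\ref{eq:riesz}), $\liminf n_M(c)\gtrsim\|c\|_{(1)}$. The norms $n_M$ are bounded on a basis of $\CC^n$ and hence equicontinuous. So a single large $M$ serves for all $c$.
\end{proof}

Let $(e_k)$ be the standard basis of $\CC^n$, and define
\[
\alpha_\iota(\Lambda)=\sup_{\|a\|_s\le1}\Big\|\sum_ka_k\frac{e_k}{\|e_k\|_{(\iota)}}\Big\|_{(\iota)}\ge1 .
\]

\begin{lemma}\label{lem:ratio}
Let $s\ge\min(p,p')$. As $\Lambda$ varies, $\alpha_1/\alpha_0$ is unbounded if $p<2$, and $\alpha_0/\alpha_1$ is unbounded if $p>2$.
\end{lemma}

\begin{proof}
By duality, $\alpha_0$ and $\alpha_1$ are comparable to the norms of the maps
\[
L^{p'}(\RR_+)\to\ell^{s'},\ f\mapsto(x_k^{1/p}\hat f(z_k)),\qquad\mbox{and}\qquad
H^{p'}\to\ell^{s'},\ F\mapsto(x_k^{1/p'}F(z_k)).
\]

For $s>\min(p,p')$ take $\Lambda=\{1+2\pi ik:1\le k\le n\}$. Then $\alpha_1\approx n^{\max(1/p-1/s,0)}$. Here the upper bound follows from Theorem \ref{thm:embed}(i) and H\"older's inequality, and the lower bound from $\alpha_1\ge1$ and the choice $F(z)=n/(z+n)$. Also
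\[
\alpha_0\approx\sup_{\|a\|_s\le1}\Big\|\sum_{k=1}^na_ke^{-2\pi ikt}\Big\|_{L^p(0,1)} .
\]
For $p<2$, Parseval's identity gives $\alpha_0\lesssim n^{\max(1/2-1/s,0)}$. For $p>2$, the Dirichlet kernel gives $\alpha_0\gtrsim n^{1/p'-1/s}$. In either case the stated ratio tends to infinity.

For $s=\min(p,p')$ take $\Lambda=\{2^{-j}(1+2\pi ik):0\le j<L,\ 0\le k<2^j\}$. These sets lie in a fixed disc, and $\sum x_k=L$. For each $\gamma>1$ we have $\sum_{z_k\in C_I}x_k^\gamma\lesssim|I|^\gamma$ uniformly in $L$. If $p<2$, then $s'=p'$; the function $F(z)=1/(1+z)$ gives $\alpha_1\gtrsim L^{1/p'}$, while $\alpha_0\lesssim1$ by Theorem \ref{thm:embed}(ii). If $p>2$, then $s'=p$; the function $f(t)=e^{-t}$ gives $\alpha_0\gtrsim L^{1/p}$, while $\alpha_1\lesssim1$ by Theorem \ref{thm:embed}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given $\Lambda$, we define two problems on the nodes $\Lambda\cup\Gamma_0\cup\Gamma_1$. In problem $\iota$, the matrix $G_k$ is a multiple of the first coordinate projection on $\Lambda\cup\Gamma_\iota$, and of the second on $\Gamma_{1-\iota}$. Choose the multiples so that $d_k=1$ on $\Lambda$ and $d_k=1/\#(\Gamma_0\cup\Gamma_1)$ elsewhere. The data outside $\Lambda$ contribute at most $1$ to the interpolation constant. By Lemma \ref{lem:realize} this constant is therefore comparable to $\alpha_\iota(\Lambda)$.

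Using Lemma \ref{lem:ratio} and rescaling, we obtain for each $n\ge1$ two problems on a common finite set $Z_n$. They have the same one-point constants, and their interpolation constants are at most $2^{-n}$ and at least $n$, respectively. It remains to join them together.

For $z\in Z_n$ choose $f_z\in L^1(\RR_+)$ such that $\hat f_z$ equals $1$ at $z$ and $0$ elsewhere on $Z_n$. Using an approximate identity, choose $\phi_n\in L^1(\RR_+)$ of norm $1$ with $\sum_{z\in Z_n}\|f_z\|_1|\hat\phi_n(z)-1|\le1$. A vertical translation of $Z_n$, accompanied by the corresponding modulation of these functions, changes none of the constants. By the Riemann--Lebesgue lemma we can translate the sets successively so that they are disjoint and
\[
\sum_{z\in Z_l}\|f_z\|_1|\hat f(z)|\le2^{-l-1}\|f\|_1
\qquad\mbox{for }l\ne n,\quad f\in\{\phi_n\}\cup\{f_\zeta:\zeta\in Z_n\}.
\]
Let $Z=\bigcup Z_n$, and give functions $v$ on $Z$ the norm $\sum_z\|f_z\|_1|v(z)|$. The operator $v\mapsto\sum_\zeta v(\zeta)\hat f_\zeta|_Z$ differs from the identity by at most $1/2$. The function $\hat\phi_n|_Z$ differs from $1_{Z_n}$ by at most $3/2$. Correcting $\phi_n$, we obtain $\Phi_n\in L^1(\RR_+)$ with $\|\Phi_n\|_1\le4$ and $\hat\Phi_n|_Z=1_{Z_n}$.

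Convolution with $\Phi_n$ turns a solution on $Z_n$ into a solution on $Z$ with zero data outside $Z_n$. So the union of the first problems has $m_{p,s}\le4$, while the union of the second problems has $m_{p,s}=\infty$. In each union, the one-point constants lie between $1$ and $4$ times their original values. Multiplying the $G_k'$ by factors in $[1/4,4]$ makes the two sequences of constants equal.
\end{proof}

\begin{remark}
By Lemma \ref{lem:local}, both problems satisfy $\sup_QD_Q<\infty$. The second is the direct sum of two scalar problems, of which at least one has infinite interpolation constant. Thus, for $p\ne2$, the range in Theorem \ref{thm:main}(a) is optimal also when $N=1$.
\end{remark}

\section{Controllability}\label{sec:3}

We use the setting of \cite[Sec.~3]{jpp}. Consider
\begin{equation}\label{eq:system}
\dot x(t)=Ax(t)+Bu(t),\qquad u\in L^p(\RR_+,\CC^N),
\end{equation}
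where $A$ generates an exponentially stable semigroup $(T(t))$ on a Banach space $X$. Assume that $A\phi_n=\lambda_n\phi_n$, where the $\lambda_n$ are distinct and $(\phi_n)$ is a basis of $X$ equivalent to the standard basis of $\ell^s$. Let $Bv=\sum_n\langle v,b_n\rangle\phi_n$ with $b_n\ne0$. The input map is defined coordinatewise by
\[
\mathcal B_\infty u=\int_0^\infty T(t)Bu(t)\,dt=\sum_n\langle\hat u(-\lambda_n),b_n\rangle\phi_n .
\]
In the terminology of \cite{jpp}, the system is \emph{exactly controllable} if the range of $\mathcal B_\infty$ contains $X$, and \emph{null-controllable in time $\tau$} if it contains $T(\tau)X$.

\subsection{Conditions for exact and null controllability}

The angles between subspaces of $L^2$ used in \cite{jpp} are replaced by the distances
\[
\rho_n=\dist_{L^{p'}(\RR_+,\CC^N)}\big(e^{\bar\lambda_nt}b_n,\ \spn\{e^{\bar\lambda_jt}b_j:j\ne n\}\big).
\]

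\begin{theorem}\label{thm:control}
Suppose that $1<s<\min(p,p')$, or that $1<s\le\min(p,2)$ and $\sup_n|\arg(-\lambda_n)|<\pi/2$. Then (\ref{eq:system}) is exactly controllable if and only if
\[
\sum_{-\lambda_n\in C_I}\frac{|\re\lambda_n|^{s'/p}}{\rho_n^{s'}}\lesssim|I|^{s'/p}\qquad\mbox{for all intervals }I.
\]
It is null-controllable in time $\tau$ if and only if the same condition holds with $e^{-\tau\re\lambda_n}\rho_n$ in place of $\rho_n$.
\end{theorem}

\begin{proof}
Take $z_n=-\lambda_n$ and $G_nv=\langle v,b_n\rangle e_1$. The Hahn--Banach theorem gives $d_n=1/\rho_n$, and Theorem \ref{thm:main} applies. For null controllability, replace $G_n$ by $e^{-\lambda_n\tau}G_n$.
\end{proof}

In particular, the theorem covers analytic diagonal semigroups on Hilbert space with any finite number of inputs and any $p\ge2$. For real eigenvalues and one input, Theorem \ref{thm:real} gives explicit conditions for all $p$ and $s$.

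\subsection{Application to the Heat Equation}

For the heat equation on $(0,1)$ with Dirichlet control at one end, we have $\phi_n(\xi)=\sqrt2\sin n\pi\xi$, $\lambda_n=-\pi^2n^2$ and $|b_n|=\sqrt2\pi n$. We ask for which $\gamma$ the range of $\mathcal B_\infty$ contains every state $\sum a_n\phi_n$ with $(n^\gamma e^{\pi n}a_n)\in\ell^2$.

This is problem (\ref{eq:problem}) with $s=2$, $x_n=\pi^2n^2$ and $|G_n|\approx n^{\gamma+1}e^{\pi n}$. The product formulae for $\sin$ and $\sinh$ give $\beta_n=\pi n/\sinh\pi n$, and comparison with an integral gives $\Delta(x_n)\approx n$. By Theorem \ref{thm:real},
\[
d_n\approx n^{-\gamma-1/p-1/2},\qquad
\big\|(d_n)_{2^j\le x_n<2^{j+1}}\big\|_2\approx2^{-j(\gamma+1/p)/2}\quad\mbox{for large }j.
\]
The exact condition is therefore
\[
\gamma\ge-1/p\quad\mbox{if }p\ge2,\qquad\qquad\gamma>-1/p\quad\mbox{if }p<2.
\]
The critical exponent for the $H^{p'}$ criterion is $1/2-2/p$. So for every $p\ne2$, the conditions obtained from the Hausdorff--Young inequality miss the true one by a power of $n$.

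\section{Conclusions}

For $p\ne2$, the solvability of the tangential problem (\ref{eq:problem}) on arbitrary nodes is determined by the nodes and the one-point constants precisely when $s<\min(p,p')$. In that range the Carleson criterion of \cite{jpp} retains its form. The range is larger for nodes in a sector, and for scalar data on the positive axis the problem is solved explicitly for all $1<p<\infty$ and $1\le s<\infty$.

We have not given a criterion for arbitrary nodes when $s\ge\min(p,p')$. By Theorem \ref{thm:sharp}, any such criterion must use more than the measure (\ref{eq:mu}). It would also be of interest to find explicit estimates of $d_k$ for non-real nodes.

\end{document}
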